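\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\SL}{\mathrm{SL}(n)}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Liouville and Alexandrov theorems for affine fractional energies]{Liouville and Alexandrov theorems for\\ affine fractional energies and optimal star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study all nonnegative critical points of affine fractional Sobolev energies, whether or not they are minimizers. For $1<p\le2$, every nonnegative finite-energy solution of the Euler--Lagrange equation of the Haddad--Ludwig inequality is shown to be an affine image of a radially decreasing function. For $p=2$, the solutions are exactly the affine images of the standard bubbles. For $p=1$, ellipsoids are the only bounded $C^2$ sets of constant affine fractional mean curvature. The symmetry also holds for the Orlicz modulars of Li and Huang, and for $p>2$, under a regularity assumption. The proofs deform the function and its optimal star body at the same time.
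\end{abstract}
\maketitle

\section{Introduction}

A sharp inequality raises two questions: which objects are extremal, and whether its Euler--Lagrange equation has any other solutions. The second question is usually the harder one. For the isoperimetric inequality it is answered by Alexandrov's theorem, and for the $L^2$ Sobolev inequality by the Liouville theorem of Caffarelli, Gidas, and Spruck \cite{CGS}. The fractional Liouville theorem is due to Chen, Li, and Ou \cite{CLO} and Li \cite{Li}. The fractional Alexandrov theorem is due to Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} and to Ciraolo, Figalli, Maggi, and Novaga \cite{CFMN}. These results are proved by reflections in hyperplanes or spheres.

Affine Sobolev inequalities were introduced by Zhang \cite{Zhang} and by Lutwak, Yang, and Zhang \cite{LYZ}. Haddad and Ludwig \cite{HLone,HLp} established their fractional forms and showed that the affine energy is the least anisotropic energy over star bodies of given volume. Li and Huang \cite{LH} extended this construction to Young functions and found the equation of the optimal body. In these papers, the equality cases come from Burchard's theorem \cite{Burchard}. Sharp stability of the fractional inequality was obtained by Fan, Li, and Zhang \cite{FLZ}. For the first-order inequality with $p\ge2$, stability of the inequality and of its critical points was studied by Frank, Li, and Yang \cite{FLY}.

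To our knowledge, the second question has remained open for affine fractional energies. The kernel of the equation is the gauge of a star body determined by the unknown solution. This body has no reflection symmetry in advance, so the method of moving planes cannot be started. Burchard's theorem does not apply either, since a critical point need not give equality in a rearrangement inequality. The main purpose of this paper is to answer the question.

Throughout, $n\ge2$ and $0<s<1$. Star bodies are origin-symmetric and have a positive continuous radial function $\rho_K$. Their gauge is $\|\cdot\|_K=1/\rho_K$. We call $K$ Lipschitz if $\rho_K$ is Lipschitz on $\Sph$. We write $\delta f=f(x)-f(y)$. A function is called \emph{ellipsoidal} if
\[
f(x)=U(|M(x-x_0)|)\quad\hbox{almost everywhere},
\]
where $U$ is nonincreasing, $M\in\SL$, and $x_0\in\R^n$.

For $1\le p<n/s$, put $p^*=np/(n-sp)$ and
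\[
X=\Big\{f\in L^{p^*}(\R^n):\ [f]^p:=\iint\frac{|\delta f|^p}{|x-y|^{n+sp}}\,dx\,dy<\infty\Big\}.
\]
The fractional polar projection body of a nonzero $f\in X$ is
\begin{equation}\label{eq:D}
\Pi_p^{*,s}f=\{z:D_f(z)\le1\},\qquad
D_f(z)=\int_0^\infty\|f(\cdot+rz)-f\|_p^p\,\frac{dr}{r^{1+sp}}.
\end{equation}
The Haddad--Ludwig inequality gives the minimum of $|\Pi_p^{*,s}f|^{-sp/n}/\|f\|_{p^*}^p$. For $p>1$, differentiation shows that a nonnegative critical point of this quotient satisfies, for some $\lambda>0$ and all $\varphi\in X$,
\begin{equation}\label{eq:EL}
\iint\frac{|\delta f|^{p-2}\,\delta f\,\delta\varphi}{\|x-y\|_K^{n+sp}}\,dx\,dy
=\lambda\int_{\R^n}f^{p^*-1}\varphi\,dx,\qquad K=\Pi_p^{*,s}f.
\end{equation}
Our first main result assumes no regularity, decay, or minimality.

\begin{theorem}[Affine Liouville theorem]\label{thm:liouville}
Let $1<p\le2$, and let $0\le f\in X$ be a nonzero solution of \eqref{eq:EL}. Then $f$ is ellipsoidal and $K$ is an ellipsoid. After an affine change of variables, $f$ is a radially decreasing solution of the Euclidean critical fractional $p$-Laplace equation. If $p=2$, then
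\begin{equation}\label{eq:bubble}
f(x)=c\big(1+|M(x-x_0)|^2\big)^{-(n-2s)/2}
\end{equation}
for some $c>0$, $M\in\mathrm{GL}(n)$, and $x_0\in\R^n$. Thus, for $p=2$, the nonnegative critical points are precisely the nonnegative extremals.
\end{theorem}

For $p=1$, the corresponding problem concerns sets. With $K=\Pi_1^{*,s}\one_E$, define the \emph{affine fractional mean curvature} of $E$ by
\begin{equation}\label{eq:curv}
H_E(x)=\mathrm{p.v.}\int_{\R^n}\frac{\one_{E^c}(y)-\one_E(y)}{\|x-y\|_K^{n+s}}\,dy,\qquad x\in\partial E.
\end{equation}
Constancy of $H_E$ is the Euler--Lagrange equation of the fractional Petty projection inequality of \cite{HLone}.

\begin{theorem}[Affine Alexandrov theorem]\label{thm:alexandrov}
Let $E\subset\R^n$ be a nonempty bounded open set with $C^2$ boundary, not necessarily connected. If $H_E$ is constant on $\partial E$, then $E$ is an ellipsoid.
\end{theorem}

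We next turn to Young functions. As in \cite{LH}, let $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy $\Phi(0)=\Phi'(0)=0$ and
\begin{equation}\label{eq:Phi}
1<\beta_-\le\frac{t\Phi'(t)}{\Phi(t)}\le\beta_+<\infty,\qquad
t^{n/s+2}\Phi''(t)\ \hbox{is positive and strictly increasing}.
\end{equation}
Finite positive sums of powers greater than one are examples. Put $\Psi(t)=\Phi(t)+(s/n)t\Phi'(t)$ and
\begin{align*}
\M_K(f)&=\iint\Phi\left(\frac{|\delta f|}{\|x-y\|_K^s}\right)\frac{dx\,dy}{\|x-y\|_K^n},\\
\Gamma_f(z)&=\int_0^\infty\!\!\int_{\R^n}\Psi\left(\frac{|f(x+rz)-f(x)|}{r^s}\right)dx\,\frac{dr}r.
\end{align*}
We call $K$ \emph{optimal} for $f$ if $\Gamma_f(\rho_K(u)u)$ is a finite constant for almost every $u\in\Sph$. This is the equation of \cite[Theorem 1.2]{LH}, with the Luxemburg scale absorbed into $f$. For $\Phi(t)=t^p$, the optimal bodies are the dilates of $\Pi_p^{*,s}f$.

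\begin{theorem}[Symmetry of Orlicz critical points]\label{thm:orlicz}
Suppose that \eqref{eq:Phi} holds and $q>1$. Let $f\ge0$ be nonzero, and assume that
\begin{equation}\label{eq:reg}
f^q\in W^{1,1}(\R^n),\qquad |x|\,|\nabla f^q|\in L^1(\R^n).
\end{equation}
Let $K$ be a Lipschitz star body that is optimal for $f$, with $\M_K(f)<\infty$. Let $g$ be continuous, with $|g(a)|\le Ca^{q-1}$ for $0\le a\le\operatorname{ess\,sup}f$. Suppose that
\begin{equation}\label{eq:ELO}
\iint\Phi'\left(\frac{|\delta f|}{\|x-y\|_K^s}\right)\frac{\sgn(\delta f)\,\delta\varphi}{\|x-y\|_K^{n+s}}\,dx\,dy=\int_{\R^n}g(f)\varphi\,dx
\end{equation}
for every $\varphi\in L^q(\R^n)$ with $\M_K(\varphi)<\infty$. Then $f$ is ellipsoidal and $K$ is an ellipsoid.
\end{theorem}

For $1<p\le2$, the regularity required in Theorem~\ref{thm:orlicz} will be derived from \eqref{eq:EL}. We have not been able to derive it for $p>2$. In that range, the symmetry statement of Theorem~\ref{thm:liouville} holds if $\partial_if$ and $x_j\partial_if$ belong to $X$ for all $i,j$; see the end of Section~\ref{sec:regularity}. For $p\ne2$, we do not determine the radial profile.

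Our main tool is the continuous symmetrization of Rogers \cite{Rogers} and of Brascamp, Lieb, and Luttinger \cite{BLL}. Brock \cite{Brock1,Brock2} used it to prove symmetry of critical points. Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY} and Delgadino and Vaughan \cite{DV} did so for nonlocal energies with a fixed radial kernel. The closest work is that of Milman, Shabelman, and Yehudayoff \cite{MSY}, who applied it to Lipschitz star bodies in order to find the periodic points of the intersection body operator.

Three further ingredients are needed here. First, the kernel is symmetrized together with the function, and optimality shows that this has no effect at first order. Second, rigidity is read off from the chords of $K$ near one diameter. Third, Lipschitz regularity of $K$ is obtained from difference quotients along the affine group.

The paper is organized as follows. Section~\ref{sec:prelim} collects two representations of the modular. Section~\ref{sec:flow} introduces the simultaneous symmetrization, and Section~\ref{sec:rigidity} establishes its rigidity. Theorems~\ref{thm:orlicz} and~\ref{thm:alexandrov} are proved in Section~\ref{sec:symmetry}, and Theorem~\ref{thm:liouville} in Section~\ref{sec:regularity}.

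\section{Preliminaries and representations of the modular}\label{sec:prelim}

We begin with the homogeneous version of a result of \cite{HLp}.

\begin{lemma}\label{lem:D}
Let $1\le p<n/s$ and $0\ne f\in X$. Then $D_f$ is positive and continuous on $\Sph$, and $D_f\le C[f]^p$ there, where $C=C(n,s,p)$.
\end{lemma}

\begin{proof}
The function $d_f=D_f^{1/p}$ is even and homogeneous of degree $s$. By Minkowski's inequality it is subadditive. Polar coordinates give $\int_{\Sph}D_f\,du=[f]^p$. Averaging $d_f(u)\le d_f(z)+d_f(u-z)$ over $|z|<1$, we obtain $d_f(u)\le C[f]$. Hence $|d_f(u)-d_f(v)|\le C[f]|u-v|^s$. If $d_f(u)=0$, then $f$ is invariant under translations along $u$. This is impossible for a nonzero function in $L^{p^*}$.
\end{proof}

Until the end of Section~\ref{sec:rigidity}, we treat the following two cases together. In both, $K$ is a Lipschitz star body that is optimal for $f$, and $\M_K(f)<\infty$.
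\begin{itemize}
\item[(O)] $\Phi$ satisfies \eqref{eq:Phi}, and $f\ge0$ is nonzero and satisfies \eqref{eq:reg}.
\item[(P)] $\Phi(t)=t$ and $f=\one_E$, where $E$ is a nonempty bounded open set with $C^2$ boundary.
\end{itemize}
These assumptions are preserved when $(f,K)$ is replaced by $(f\circ M,M^{-1}K)$ with $M\in\SL$.

Let $K'$ be a star-shaped set whose radial function is even, measurable, and bounded between two positive constants. Polar coordinates give
\begin{equation}\label{eq:polar}
\M_{K'}(h)=\int_{\Sph}\int_0^\infty\!\!\int_{\R^n}\rho_{K'}(u)^n\,\Phi\left(\frac{\rho_{K'}(u)^s|h(x+ru)-h(x)|}{r^s}\right)dx\,\frac{dr}r\,du.
\end{equation}
As observed in \cite{LH}, the function $\alpha\mapsto\alpha\Phi(a\alpha^{s/n})$ has the nondecreasing derivative $\Psi(a\alpha^{s/n})$. It is therefore convex, and whenever $\M_K(h)<\infty$,
\begin{equation}\label{eq:tangent}
\M_{K'}(h)\ge\M_K(h)+\int_{\Sph}\Gamma_h(\rho_K(u)u)\big(\rho_{K'}(u)^n-\rho_K(u)^n\big)\,du.
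\end{equation}

The second representation uses the level sets $E_a=\{f>a\}$. For sets in $\R$ or in $\R^n$, write
\[
\T(A_1,A_2,A_3)=\iint\one_{A_1}(x)\one_{A_2}(y)\one_{A_3}(x-y)\,dx\,dy.
\]
In case (O), for $0\le v\le w$ and $c>0$,
\[
\Phi\Big(\frac{w-v}c\Big)=c^{-2}\iint_{v<b<a<w}\Phi''\Big(\frac{a-b}c\Big)\,da\,db.
\]
By \eqref{eq:Phi}, the function $r\mapsto r^{-n-2s}\Phi''(\alpha r^{-s})$ is strictly decreasing for each $\alpha>0$. It tends to zero at infinity, because $\Phi''$ is integrable near zero. Hence it equals $\nu_\alpha((r,\infty))$ for a measure $\nu_\alpha$ on $(0,\infty)$ with full support. Tonelli's theorem now gives the layer formula of \cite[Section 4]{LH}:
\begin{equation}\label{eq:layer}
\M_{K'}(f)=2\iint_{0<b<a}\int_0^\infty\Big(|E_a|\,|rK'|-\T(E_a,E_b,rK')\Big)\,d\nu_{a-b}(r)\,da\,db.
\end{equation}
The integrand is nonnegative. In case (P), the same formula holds with $d\nu_\alpha=2(n+s)r^{-n-s-1}dr$.

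\section{Simultaneous continuous symmetrization}\label{sec:flow}

Call $A\subset\R$ \emph{simple} if it is a finite union of bounded open intervals with disjoint closures. Let each component move rigidly, its center obeying $c'=-c$. When two components touch, replace them by the interior of the union of their closures, and continue. Denote the set at time $t$ by $A^t$. The following properties are essentially contained in \cite{Rogers,BLL,Brock1}.

\begin{lemma}\label{lem:1d}
For simple sets, the following statements hold.
\begin{itemize}
\item[(i)] $|A^t|=|A|$, and $(\mu A)^t=\mu A^t$ for $\mu\ne0$. If $A_1\subset A_2$, then $A_1^t\subset A_2^t$.
\item[(ii)] If $A\subset(-R,R)$, then $A^t$ lies within distance $tR$ of $A$. It contains every $\xi$ with $[\xi-2tR,\xi+2tR]\subset A$.
\item[(iii)] $|A^t\triangle A|\le t\sum_{\xi\in\partial A}|\xi|$.
\item[(iv)] $\T(A_1^t,A_2^t,A_3^t)$ is nondecreasing and has a right derivative at $t=0$. Suppose that this derivative is zero. Then, for all components $I_j$ of $A_j$, the function $\theta(\zeta)=|I_1\cap(I_2+\zeta)|$ takes the same value at the two endpoints of $I_3$.
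\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions in (i) are clear. Intervals with centers $c_j$ and half-lengths $\ell_j$ satisfy $I_1\subset I_2$ if and only if $|c_1-c_2|\le\ell_2-\ell_1$. This condition survives the motion, and merging preserves the inclusion of the unions. Thus (i) holds.

For (ii), note that $A^t\subset(-R,R)$ by (i), so all speeds are at most $R$. The second assertion follows by applying (i) to the interval $(\xi-2tR,\xi+2tR)$.

The sum of the absolute values of the centers does not increase, either during the motion or at a merger. A component with center $c$ sweeps measure at rate $2|c|$. This proves (iii).

Finally, $\T(I_1,I_2,I_3)=\int_{I_3}\theta$, and $\theta$ is continuous, symmetric about $c_1-c_2$, and nonincreasing away from this point. Put $\gamma=c_3-(c_1-c_2)$ and $I_3=(\zeta_-,\zeta_+)$. Between mergers $\gamma'=-\gamma$, so the derivative of $\T(I_1,I_2,I_3)$ is
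\[
-\gamma\big(\theta(\zeta_+)-\theta(\zeta_-)\big)\ge0.
\]
It vanishes only if $\theta(\zeta_+)=\theta(\zeta_-)$. Summing over the components gives (iv).
\end{proof}

Write $x=(x',\xi)\in\R^{n-1}\times\R$, and let $E_a(x')$ be the vertical section of $E_a$ over $x'$. In case (O), $f^q$ is absolutely continuous and tends to zero on almost every vertical line. By the area formula, almost every level is attained finitely often on such a line. Only countably many levels are local extreme values. Hence $E_a(x')$ is simple for almost every $(x',a)$. In case (P), this follows from Sard's theorem. As in \cite{Brock1,Brock2}, define the measurable function
\[
f^t(x',\xi)=\int_0^\infty\one_{E_a(x')^t}(\xi)\,da.
\]
By Lemma~\ref{lem:1d}(i), $f^t$ is equimeasurable with $f$, and its level sets have the sections $E_a(x')^t$ up to null sets.

The same construction applies to $\rho_K=1/\|\cdot\|_K$ on every vertical line that misses the origin. The resulting function is even and homogeneous of degree $-1$. It is thus the radial function of a star-shaped set $K^t$, and $|K^t|=|K|$. By homogeneity, for every $r>0$, almost every vertical section of $\{\|\cdot\|_K<r\}$ is simple. Its image at time $t$ is the corresponding section of $rK^t$, up to a null set. Since $\|\cdot\|_K$ is Lipschitz, Lemma~\ref{lem:1d}(ii) gives, for small $t$,
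\begin{equation}\label{eq:Kt}
|\rho_{K^t}-\rho_K|\le Ct\quad\hbox{almost everywhere on }\Sph.
\end{equation}

Lemma~\ref{lem:1d}(ii) also shows that $f^t\to f$ almost everywhere as $t\to0$. In case (O), the convergence is uniform on almost every vertical line. Indeed, $f$ is uniformly continuous on such a line, and the levels above any $a_0>0$ lie in one bounded interval.

The next lemma is the only step in this section that uses optimality of $K$.

\begin{lemma}\label{lem:gain}
The quantity $\Delta(t)=\M_K(f)-\M_{K^t}(f^t)$ satisfies
\[
0\le\Delta(t)\le\M_K(f)-\M_K(f^t)+o(t)\qquad(t\to0^+).
\]
\end{lemma}

\begin{proof}
Let $A_1=E_a(x')$ and $A_2=E_b(y')$, and let $A_3$ be the section of $\{\|\cdot\|_K<r\}$ over $x'-y'$. By \eqref{eq:layer},
\begin{equation}\label{eq:gain}
\Delta(t)=2\iint_{0<b<a}\int_0^\infty\!\!\iint\Big(\T(A_1^t,A_2^t,A_3^t)-\T(A_1,A_2,A_3)\Big)dx'\,dy'\,d\nu_{a-b}(r)\,da\,db.
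\end{equation}
Hence $\Delta(t)\ge0$ by Lemma~\ref{lem:1d}(iv). From \eqref{eq:polar}, \eqref{eq:Kt}, and the upper power growth of $\Phi$, it follows that
\[
\M_K(f^t)\le(1+Ct)\M_{K^t}(f^t)\le(1+Ct)\M_K(f).
\]
The integrands of $\M_K(f^t)$ in \eqref{eq:polar} converge almost everywhere to that of $\M_K(f)$. By the last estimate and Scheff\'e's lemma, they converge in $L^1$. Since $\Psi$ is continuous and $\Psi\le C\Phi$, the same holds with $\Psi$ in place of $\Phi$. Thus $\Gamma_{f^t}(\rho_K(u)u)$ converges in $L^1(\Sph)$ to the constant $\eta=\Gamma_f(\rho_K(u)u)$.

Using \eqref{eq:tangent}, the identity $|K^t|=|K|$, and \eqref{eq:Kt}, we obtain
\[
\M_{K^t}(f^t)-\M_K(f^t)\ge\int_{\Sph}\big(\Gamma_{f^t}(\rho_K(u)u)-\eta\big)\big(\rho_{K^t}^n-\rho_K^n\big)\,du=o(t).
\]
This proves the upper bound.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

The aim of this section is to show that a vanishing first variation forces ellipsoidal symmetry.

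\begin{proposition}\label{prop:rigid}
In case {\rm(O)} or {\rm(P)}, suppose that
\begin{equation}\label{eq:stationary}
\M_K(f^t)\ge\M_K(f)-o(t)\qquad(t\to0^+)
\end{equation}
holds after every change of variables in $\SL$. Then there is a volume-preserving affine change of variables after which $f$ is radially nonincreasing and $K$ is a ball.
\end{proposition}

\begin{proof}
By Rademacher's theorem, $\|\cdot\|_K$ is differentiable at almost every $e\in\Sph$. Call such directions good. Given a good $e$, choose coordinates by a map in $\SL$ so that $e$ is vertical, $\|e_n\|_K=1$, and the derivative of $\|\cdot\|_K$ at $e_n$ vanishes on $\R^{n-1}$. Since the gauge is even and homogeneous,
\begin{equation}\label{eq:pole}
\big|\|(z',\zeta)\|_K-|\zeta|\big|\le|z'|\,\omega(|z'|/|\zeta|).
\end{equation}
Here $\omega$ is nondecreasing, $\omega(0^+)=0$, and $\omega$ is bounded by the Lipschitz constant $L$ of the gauge.

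\emph{Step 1: comparison of centers.} We claim that the following holds for almost every $(x',a,y',b)$. Let $I_1$ and $I_2$ be components of $E_a(x')$ and $E_b(y')$, with centers $c_1,c_2$ and half-lengths $\ell_1,\ell_2$. If $0<\ell\le\min\{\ell_1,\ell_2\}$ and $4L|x'-y'|\le\ell$, then
\begin{equation}\label{eq:centers}
|c_1-c_2|\le|x'-y'|\,\omega(4|x'-y'|/\ell).
\end{equation}

By symmetry, we may assume that $b<a$. Lemma~\ref{lem:gain} and \eqref{eq:stationary} give $\Delta(t)=o(t)$. Apply Fatou's lemma to \eqref{eq:gain}. For almost every $(x',a,y',b)$, the derivative in Lemma~\ref{lem:1d}(iv) vanishes for $\nu_{a-b}$-almost every $r$, and hence for a dense set of $r$.

Put $z'=x'-y'$ and $c_0=c_1-c_2$. Let $\kappa\le\ell/4$ be the right-hand side of \eqref{eq:centers}. Suppose that $c_0\ge0$; otherwise use the left endpoint in what follows. Choose $r$ in the dense set with
\[
\big|r-c_0-\max\{\ell_1,\ell_2\}\big|<\ell/2.
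\]
In particular, $r>\ell/2$. If $|\zeta|<\ell/4$, then $\|(z',\zeta)\|_K<r$. If $|\zeta|\ge\ell/4$, the left-hand side of \eqref{eq:pole} is at most $\kappa$. Thus the section $A_3$ has a component $I_3=(\zeta_-,\zeta_+)$ containing zero, and $|\zeta_\pm\mp r|\le\kappa$. Consequently,
\[
|\ell_1-\ell_2|<\zeta_+-c_0<\ell_1+\ell_2.
\]
This is the interval on which the trapezoidal function $\theta$ is strictly decreasing. Hence $\theta$ takes the value $\theta(\zeta_+)$ only at $\zeta_+$ and at $2c_0-\zeta_+$. Lemma~\ref{lem:1d}(iv) now gives $\zeta_-=2c_0-\zeta_+$. Therefore $|c_0|=|\zeta_++\zeta_-|/2\le\kappa$, which is \eqref{eq:centers}.

\emph{Step 2: symmetry on lines.} For $\ell>0$, let $\Omega_\ell$ be the set of $y'$ such that $E_b(y')$ has a component of half-length greater than $\ell$ for a set of levels $b$ of positive measure. Almost every $x'$ with $f(x',\cdot)\not\equiv0$ is a density point of some $\Omega_\ell$. For almost every such $x'$ and almost every level $a$, the claim of Step~1 holds for almost every $(y',b)$.

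Take two such levels over $x'$ and one component at each of them. By \eqref{eq:centers}, we may compare both components with one component of half-length greater than $\ell$ over $y'\in\Omega_\ell$. Letting $y'\to x'$ shows that their centers agree. Hence, on almost every vertical line that meets $\{f>0\}$, the function $f$ is symmetric and nonincreasing about a point $c(x')$.

\emph{Step 3: convexity.} Fix $a>0$ with $|E_a|>0$. By Step~2, almost every line in a good direction meets $E_a$ in an interval. Thus
\[
\big|\big(E_a\cap(E_a+z)\big)\setminus(E_a+\tau z)\big|=0\qquad(0<\tau<1)
\]
for a dense set of $z$. By continuity of translations in $L^1$, this holds for every $z$. If $x$ and $x-z$ are density points of $E_a$, it follows that $x-\tau z$ is one as well. So $E_a$ agrees up to a null set with an open convex set. This set is bounded because its volume is finite.

\emph{Step 4: affine reflections.} Return to the coordinates chosen for a good direction $e$. On the projection of the convex set $E_a$, the midpoint of the vertical chord is a continuous function $c_a$. It agrees almost everywhere with $c$. On a compact subset of this projection, the chords of $E_b$, $b\le a$, have lengths bounded below. Hence \eqref{eq:centers} and continuity give
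\[
|c_a(x')-c_a(y')|\le|x'-y'|\,\omega(C|x'-y'|)
\]
for nearby points of that subset. So $c_a$ has zero derivative and is constant. The sets $E_a$ are nested, and therefore $c$ is constant almost everywhere. Thus $f$ is invariant under an affine reflection whose linear part reverses $e$ and fixes a hyperplane.

Choose affine coordinates in which one level set of positive volume has centroid zero and a scalar matrix of inertia. Each of the reflections just found preserves this set, and so it is orthogonal. Their directions are dense in $\Sph$, and hence they generate a dense subgroup of $\mathrm O(n)$. It follows that $f$ is radial. By Step~3, it is radially nonincreasing.

Finally, $\Gamma_f(z)$ now depends only on $|z|$ and is strictly increasing in $|z|$ where it is finite. Optimality forces $K$ to be a ball.
\end{proof}

\section{Proofs of the Orlicz and Alexandrov theorems}\label{sec:symmetry}

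The hypotheses of both theorems are invariant under $\SL$. It therefore suffices to verify \eqref{eq:stationary} in one arbitrary coordinate system.

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
We are in case (O). The proof of Lemma~\ref{lem:gain} shows that $\M_K(f^t)<\infty$, so $\varphi=f^t-f$ is admissible in \eqref{eq:ELO}. Convexity of $\Phi$ gives
\begin{equation}\label{eq:subgrad}
\M_K(f^t)-\M_K(f)\ge\int_{\R^n}g(f)(f^t-f)\,dx=-\int_{\R^n}R(f,f^t)\,dx,
\end{equation}
where $R(v,w)=\int_v^w(g(a)-g(v))\,da$. The equality uses the equimeasurability of $f$ and $f^t$.

The growth of $g$ gives $|R(v,w)|\le C|v^q-w^q|$. Since $g$ is continuous, we also have $R(v,w)=o(|v^q-w^q|)$ as $v-w\to0$, uniformly when $\max\{v,w\}$ lies in a compact subset of $(0,\infty)$.

Fix a vertical line on which $f^q$ is absolutely continuous, $\xi\,\partial_nf^q$ is integrable, and $f^t\to f$ uniformly. For $0<a_0\le\infty$, Lemma~\ref{lem:1d}(iii) and the area formula give
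\begin{align*}
\int_{\{\max\{f,f^t\}<a_0\}}|(f^t)^q-f^q|\,d\xi
&\le\int_0^{a_0}qa^{q-1}\big|E_a(x')^t\triangle E_a(x')\big|\,da\\
&\le t\int_{\{0<f<a_0\}}|\xi|\,|\partial_nf^q|\,d\xi.
\end{align*}
Taking $a_0=\infty$ shows that
\[
\frac1t\int_\R|R(f,f^t)|\,d\xi\le C\int_\R|\xi|\,|\partial_nf^q|\,d\xi.
\]
The left-hand side also tends to zero. Indeed, the part where $\max\{f,f^t\}<a_0$ is uniformly small when $a_0$ is small, and the remaining part tends to zero by uniform convergence.

By \eqref{eq:reg}, the right-hand side is integrable in $x'$. Dominated convergence shows that the last integral in \eqref{eq:subgrad} is $o(t)$. Thus \eqref{eq:stationary} holds, and Proposition~\ref{prop:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alexandrov}]
Let $f=\one_E$, $\Phi(t)=t$, and $K=\Pi_1^{*,s}f$. Then $K$ is optimal for $f$. The function $z\mapsto|E\triangle(E+z)|$ is Lipschitz, and it is constant for $|z|>\operatorname{diam}E$. Hence
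\[
|D_f(u)-D_f(v)|\le C|u-v|\int_0^{\operatorname{diam}E}r^{-s}\,dr\qquad(u,v\in\Sph).
\]
By Lemma~\ref{lem:D}, $K$ is Lipschitz, and we are in case (P).

We use a calibration by parallel surfaces, as in Cabr\'e \cite{Cabre}. Let $d$ be the signed distance to $\partial E$, negative in $E$, and put
\[
\mathcal H_\varepsilon(x)=\int_{|x-y|>\varepsilon}\frac{\sgn(d(y)-d(x))}{\|x-y\|_K^{n+s}}\,dy.
\]
In a tubular neighborhood of $\partial E$, the level sets of $d$ are uniformly $C^2$, and $\mathcal H_\varepsilon$ is continuous. Since the kernel is even, comparison with the tangent half-space gives $|\mathcal H_\varepsilon-\mathcal H_{\varepsilon'}|\le C\varepsilon^{1-s}$ there for $\varepsilon'<\varepsilon$. Thus $\mathcal H_\varepsilon$ converges uniformly to a continuous function $\mathcal H$, and $\mathcal H=H_E$ on $\partial E$.

For every function $h$, we have $|\delta h|\ge\sgn(d(y)-d(x))\,\delta h$, with equality for $h=f$. Apply this to $f^t$, subtract the identity for $f$, and integrate against the kernel over $|x-y|>\varepsilon$. By Lemma~\ref{lem:1d}(ii), $f^t-f$ is supported in $\{|d|\le Ct\}$, which has measure $O(t)$. Letting $\varepsilon\to0$, we obtain
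\[
\M_K(f^t)-\M_K(f)\ge2\int_{\R^n}(f^t-f)\,\mathcal H\,dx=2\int_{\R^n}(f^t-f)(\mathcal H-H_E)\,dx=o(t).
\]
Here we used $\int(f^t-f)\,dx=0$ and the constancy of $H_E$. By Proposition~\ref{prop:rigid}, $E$ is an ellipsoid.
\end{proof}

\section{Regularity and the Liouville theorem}\label{sec:regularity}

In this section, $1<p\le2$, $q=p^*$, and $f$ is as in Theorem~\ref{thm:liouville}. Put
\[
j(a)=|a|^{p-2}a,\qquad k=\|x-y\|_K^{-n-sp}.
\]
By Lemma~\ref{lem:D}, $k$ is comparable to the Euclidean kernel. Constants may depend on $f$.

For $0\le\tilde f\in X$, write
\[
w=\tilde f-f,\qquad\sigma=\tilde f+f,\qquad
\Lambda=|\delta f|+|\delta\tilde f|,\qquad N^2=\iint\Lambda^{p-2}|\delta w|^2\,k\,dx\,dy.
\]
Quotients of the form $0/0$ are taken to be zero. We first prove a weighted Sobolev inequality. It plays the role that the compactness results of Figalli and Zhang \cite{FZ} play for the local $p$-Laplacian with small $p$.

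\begin{lemma}\label{lem:weighted}
We have $\|\sigma^{p-2}w^2\|_{q/p}\le CN^2$, where $C$ is independent of $\tilde f$.
\end{lemma}

\begin{proof}
Put $\chi=w^2/\sigma$ and $\psi=\sigma|w/\sigma|^{2/p}$. Both are Lipschitz functions of $(\sigma,w)$ on the cone $|w|\le\sigma$ and vanish at its vertex. Hence they belong to $X$. We claim that
\begin{equation}\label{eq:pointwise}
c|\delta\psi|^p+j(\delta f)\,\delta\chi\le C\Lambda^{p-2}|\delta w|^2
\end{equation}
for some constants $c,C>0$ depending only on $p$. Note that $\Lambda=\max\{|\delta\sigma|,|\delta w|\}$.

If $|\delta w|\ge|\delta\sigma|/2$, then $\Lambda$ is comparable to $|\delta w|$. In this case \eqref{eq:pointwise} follows from the Lipschitz bounds.

Otherwise, after exchanging $x$ and $y$ if necessary, $S=\delta\sigma>2|\delta w|$. Then $\Lambda=S$ and $S/4\le\delta f\le S$. Put
\[
\tau=\frac{\sigma(y)}{\sigma(x)},\qquad\vartheta=\frac{w(y)}{\sigma(y)},\qquad\varepsilon=\frac{\delta w}S.
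\]
Direct expansion gives
\[
\delta\chi=S\big(-\tau\vartheta^2+2\tau\vartheta\varepsilon+(1-\tau)\varepsilon^2\big)\le S\big(-\tfrac12\tau\vartheta^2+2\varepsilon^2\big).
\]
Hence $j(\delta f)\,\delta\chi\le S^p(-\tau\vartheta^2/8+2\varepsilon^2)$. Since $S^p\varepsilon^2=\Lambda^{p-2}|\delta w|^2$, it remains to show that
\begin{equation}\label{eq:psi}
|\delta\psi|^p\le CS^p(\tau\vartheta^2+\varepsilon^2).
\end{equation}

Suppose that $\tau\ge1/2$. On the segment joining $(\sigma(y),w(y))$ to $(\sigma(x),w(x))$, we have $|w/\sigma|\le|\vartheta|+|\varepsilon|$. Moreover,
\[
|\partial_\sigma\psi|\le C|w/\sigma|^{2/p},\qquad|\partial_w\psi|\le C|w/\sigma|^{2/p-1}.
\]
Thus $|\delta\psi|\le CS(|\vartheta|+|\varepsilon|)^{2/p}$, which gives \eqref{eq:psi}. If $\tau<1/2$, then $\sigma(x)\le2S$, and \eqref{eq:psi} follows from
\[
\psi(x)^p=\sigma(x)^p\big(\tau\vartheta+(1-\tau)\varepsilon\big)^2,\qquad\psi(y)^p=\sigma(x)^p\tau^p\vartheta^2.
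\]
This proves \eqref{eq:pointwise}.

Now integrate \eqref{eq:pointwise} against $k$. By \eqref{eq:EL}, the second term contributes $\lambda\int f^{q-1}\chi\ge0$. Hence $[\psi]^p\le CN^2$. Since $\psi^p=\sigma^{p-2}w^2$, the fractional Sobolev inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $(\pi_h)_{h\in\R}$ be a one-parameter group of translations or a one-parameter subgroup of $\SL$, and put $f_h=f\circ\pi_h$. Then $[f_h-f]\le C|h|$ for small $h$.
\end{proposition}

\begin{proof}
By affine covariance, $f_h$ solves \eqref{eq:EL} with the same $\lambda$ and with the kernel
\[
k_h=D_{f_h}(x-y)^{-(n+sp)/(sp)}.
\]
Use the notation above with $\tilde f=f_h$. Since $f_h\to f$ in $X$ and $N^2\le C[w]^p$, we have $N\to0$. H\"older's inequality gives $[w]\le CN$. It therefore suffices to prove that $N\le C|h|$.

Suppose instead that $N/|h|\to\infty$ along a sequence $h\to0$. The functions $v_h=w/N$ are bounded in $X$. They tend to zero as distributions, because $w/h$ has a distributional limit. Hence $v_h\to0$ weakly in $X$. By local compactness, we may also assume that $v_h\to0$ almost everywhere.

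We first estimate the change of the kernel. For $1<p\le2$,
\[
\big||a+b|^p-|a|^p-p\,j(a)b\big|\le C|b|^p.
\]
Together with Lemma~\ref{lem:D}, this gives
\[
D_{f_h}(u)-D_f(u)=\ell_u(w)+O([w]^p)\qquad(u\in\Sph),
\]
where the $\ell_u$ are uniformly bounded linear functionals on $X$. Write $k_h=(1+\epsilon_h)k$, where $\epsilon_h$ depends only on the direction of $x-y$. Since $p>1$ and $v_h\to0$ weakly, $\epsilon_h/N$ is uniformly bounded and tends to zero at every point of $\Sph$. Polar coordinates, H\"older's inequality, and Lemma~\ref{lem:D} now yield
\begin{equation}\label{eq:kernelerror}
\Big|\iint\epsilon_h\,j(\delta f_h)\,\delta w\,k\,dx\,dy\Big|\le C[w]\int_{\Sph}|\epsilon_h|\,du=o(N^2).
\end{equation}

Subtract the equations for $f_h$ and $f$, and test with $w$. We have
\[
\big(j(\delta f_h)-j(\delta f)\big)\delta w\ge c\Lambda^{p-2}|\delta w|^2,\qquad
|f_h^{q-1}-f^{q-1}|\le C\sigma^{q-2}|w|.
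\]
Using \eqref{eq:kernelerror} and dividing by $N^2$, we obtain
\begin{equation}\label{eq:contra}
c\le C\int_{\R^n}\sigma^{q-p}\,\sigma^{p-2}v_h^2\,dx+o(1).
\end{equation}

By Lemma~\ref{lem:weighted}, $\sigma^{p-2}v_h^2$ is bounded in $L^{q/p}$. On $\{f>0\}$, it is at most $f^{p-2}v_h^2$ and so tends to zero almost everywhere. Since $q/p>1$, it tends weakly to zero in $L^{q/p}(\{f>0\})$. On the other hand, $\sigma^{q-p}\to(2f)^{q-p}$ strongly in the dual space $L^{q/(q-p)}(\R^n)$, and this limit vanishes on $\{f=0\}$. The integral in \eqref{eq:contra} therefore tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
By Proposition~\ref{prop:quotient} and the Sobolev inequality, $(f_h-f)/h$ is bounded in $L^q$. Translations give $\nabla f\in L^q$. Subgroups of $\SL$ give $Mx\cdot\nabla f\in L^q$ for every trace-free matrix $M$. The trace-free part of $\nabla f\otimes x$ has Hilbert--Schmidt norm at least $(1-1/n)^{1/2}|x||\nabla f|$. Hence $|x||\nabla f|\in L^q$, and H\"older's inequality gives \eqref{eq:reg}.

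If $\pi_h$ is a rotation in a coordinate plane, then $D_{f_h}(u)=D_f(\pi_hu)$. Lemma~\ref{lem:D} and Proposition~\ref{prop:quotient} imply that
\[
|D_f(\pi_hu)-D_f(u)|\le C|h|\qquad(u\in\Sph).
\]
The generators of these rotations span every tangent space of the sphere. Thus $D_f$ is Lipschitz on $\Sph$, and $K$ is a Lipschitz star body.

Theorem~\ref{thm:orlicz} now applies with $\Phi(t)=t^p$ and $g(a)=p\lambda a^{q-1}$. By Proposition~\ref{prop:rigid}, after an affine change of variables $f$ is radially nonincreasing and $K$ is a ball. Then \eqref{eq:EL} is the Euclidean critical equation.

Let $p=2$. Since $f^{q-1}\in L^{2n/(n+2s)}$, the Euclidean equation is equivalent to
\[
f=c\,|x|^{2s-n}*f^{(n+2s)/(n-2s)}
\]
with $c>0$. In particular, $f>0$. By the theorem of Chen, Li, and Ou \cite{CLO} and Li \cite{Li}, every positive solution of this equation in $L^{2n/(n-2s)}_{\rm loc}$ has the form $c'(\mu^2+|x-x_0|^2)^{-(n-2s)/2}$ with $c',\mu>0$. Undoing the affine change of variables gives \eqref{eq:bubble}. By \cite{Lieb,HLp}, these functions are extremals of the affine inequality.
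\end{proof}

The restriction $p\le2$ was used only in Lemma~\ref{lem:weighted} and Proposition~\ref{prop:quotient}. If $2<p<n/s$ and the functions $\partial_if$ and $x_j\partial_if$ belong to $X$, then the conclusion of Proposition~\ref{prop:quotient} follows by integrating $\partial_hf_h$. The symmetry argument above then applies unchanged.

\begin{thebibliography}{99}

\bibitem{BLL} H. J. Brascamp, E. H. Lieb, and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974).

\bibitem{Brock1} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995).

\bibitem{Brock2} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

\bibitem{Burchard} A. Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. 143 (1996).

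\bibitem{Cabre} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales, and T. Weth, \emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay}, J. Reine Angew. Math. 745 (2018).

\bibitem{CGS} L. Caffarelli, B. Gidas, and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

\bibitem{CLO} W. Chen, C. Li, and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{CFMN} G. Ciraolo, A. Figalli, F. Maggi, and M. Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. 741 (2018).

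\bibitem{DV} M. G. Delgadino and M. Vaughan, \emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations}, Anal. PDE (2025).

\bibitem{FLZ} S. Fan, G.-D. Li, and J. Zhang, \emph{Sharp stability for the affine fractional Sobolev inequality}, arXiv:2605.03732.

\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. 171 (2022).

\bibitem{FLY} R. L. Frank, Y. Li, and D. Yang, \emph{Stability for the affine Sobolev inequality and its critical points for $p\ge2$}, arXiv:2607.06415.

\bibitem{HLone} J. Haddad and M. Ludwig, \emph{Affine fractional Sobolev and isoperimetric inequalities}, J. Differential Geom. 129 (2025).

\bibitem{HLp} J. Haddad and M. Ludwig, \emph{Affine fractional $L^p$ Sobolev inequalities}, Math. Ann. 388 (2024).

\bibitem{LH} A.-J. Li and Q. Huang, \emph{Affine fractional Orlicz--Sobolev inequalities and optimal star bodies}, arXiv:2610.30689.

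\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004).

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).

\bibitem{LYZ} E. Lutwak, D. Yang, and G. Zhang, \emph{Sharp affine $L_p$ Sobolev inequalities}, J. Differential Geom. 62 (2002).

\bibitem{MSY} E. Milman, S. Shabelman, and A. Yehudayoff, \emph{Fixed and periodic points of the intersection body operator}, Invent. Math. 241 (2025).

\bibitem{Rogers} C. A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. 32 (1957).

\bibitem{Zhang} G. Zhang, \emph{The affine Sobolev inequality}, J. Differential Geom. 53 (1999).

\end{thebibliography}
\end{document}
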